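\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\im}{\operatorname{im}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\begin{document}

\title{Generic symmetric subrank by counting pairs of restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biaggi, Draisma, de Nooij and van Santen proved that a general form of
degree $d$ in $n$ variables has symmetric subrank asymptotic to
$(d!\,n)^{1/(d-1)}$. Their lower bound rests on the Hochster--Laksov theorem
on linear syzygies. We give a short proof that uses no result of this kind:
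it counts the coefficients of a form that are fixed by its restrictions to
two subspaces. A refinement of the count gives the exact generic value,
apart from two cases in characteristic $2$. We also shorten the proof of
their bound on the generic symmetric border subrank and improve its constant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $K$ be an algebraically closed field. We fix a degree $d$ and make the
same assumption on it as Biaggi, Draisma, de Nooij and van Santen
\cite{BDNS}:
\begin{equation}\label{charass}\tag{$*$}
\begin{gathered}
d=eq,\text{ where $q$ is a power of the characteristic exponent of $K$}\\
\text{and the integer $e\geq 3$ is nonzero in $K$.}
\end{gathered}
\end{equation}
In characteristic zero this just says that $d\geq3$. Let $F_n$ be the space
of forms of degree $d$ on $K^n$. This is the space $S^dV$ of \cite{BDNS},
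with $V=(K^n)^*$. Its dimension is
\[
N(n):=\binom{n+d-1}{d}=n\,\nu(n),\qquad\text{where}\quad
\nu(t):=\frac{(t+1)(t+2)\cdots(t+d-1)}{d!}.
\]

\subsection{Symmetric subrank and symmetric border subrank}
The \emph{unit tensor} is the form $I_r:=x_1^d+\dots+x_r^d\in F_r$.

\begin{definition}
The \emph{symmetric subrank} $Q_s(f)$ of $f\in F_n$ is the largest $r$ such
that $I_r$ belongs to $\{f\circ A\mid A\in\Hom(K^r,K^n)\}$. The
\emph{symmetric border subrank} $\underline{Q}_s(f)$ is the largest $r$ such
that $I_r$ belongs to the Zariski closure of this set.
\end{definition}

Both conditions pass from $r$ to $r-1$ on setting $x_r=0$. For these notions
see \cite{CFTZ} and \cite{BDNS}, respectively.

\subsection{Generic symmetric subrank}
For ordinary tensors, the order of growth of the generic subrank was found
by Derksen, Makam and Zuiddam \cite{DMZ}, and its exact value by Pielasa,
\v{S}afr\'anek and Shatsila \cite{PSS}. Our main purpose is to give a simpler
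proof of the following symmetric counterpart.

\begin{thm}[{\cite[Theorem 1.2]{BDNS}}]\label{thm:main}
Assume \eqref{charass}. The function $Q_s$ is constant on a dense open
subset of $F_n$, and its value $Q_s(n)$ on that subset satisfies
\[
\lim_{n\to\infty}\frac{Q_s(n)}{(d!\,n)^{1/(d-1)}}=1 .
\]
\end{thm}

The upper bound is a parameter count, here as in \cite{DMZ,BDNS}. The
difficulty is the lower bound. In \cite{BDNS} one computes the differential
of a parametrisation of the forms with $Q_s\geq r$. It is surjective once
$n-r$ forms of degree $d-1$ in $r$ variables generate all forms of degree
$d$, and such forms are supplied by the theorem of Hochster and Laksov
\cite{HL}; see \cite{BDL} for a recent account of its proof.

We need neither the differential nor these forms. We take the forms $f$ for
which $f\circ A=I_r$ has one prescribed solution, and count the possible
second solutions. If the images of the two solutions meet in dimension $t$,
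then together they fix $2N(r)-N(t)$ coefficients of $f$. It follows that
there are not too many second solutions, and the fibre dimension theorem
finishes the proof.

\begin{re}
The idea is that of the second moment method for cliques in random graphs
\cite{BE}, where pairs of cliques are sorted by the size of their overlap;
we use dimensions in place of expectations. The closest geometric argument
known to us is that of Debarre and Manivel \cite[\S2]{DM} for linear spaces
on complete intersections. The expression $t(n-2r+t)-N(t)$ of
Lemma~\ref{lem:count} occurs there too. They obtain it by stratifying the
linear functionals that annihilate the image of a differential, and they use
its concavity much as we use convexity in \S\ref{sec:exact}.
\end{re}

With one more observation, the same count shows that the upper bound is
attained. This is not needed for Theorem~\ref{thm:main}.

\begin{thm}\label{thm:exact}
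Assume \eqref{charass}. If $K$ has characteristic $2$, assume also that
$(d,n)\notin\{(3,5),(3,7)\}$. Then
\[
Q_s(n)=\max\Bigl\{r \Bigm| \binom{r+d-1}{d}\leq nr\Bigr\}.
\]
\end{thm}

For $d=3$ the right-hand side is $\lfloor\sqrt{6n+1/4}-3/2\rfloor$. Whether
this is the exact value was left open in \cite[\S3.1]{BDNS}.

\subsection{Generic symmetric border subrank}
Adapting work of Biaggi, Chang, Draisma and Rupniewski \cite{BCDR}, it is
shown in \cite[Theorem 1.5]{BDNS} that the generic symmetric border subrank
is $O(n^{1/(d-1)})$; the proof gives the bound $2\,(4\,d!\,n)^{1/(d-1)}$.
In Section~\ref{sec:border} we reprove this with a smaller constant.

\begin{thm}\label{thm:border}
Assume \eqref{charass}, and let $k\geq1$ be an integer with $\nu(k)>n+k$.
Then $\underline{Q}_s<2k$ on a dense open subset of $F_n$. Hence the generic
symmetric border subrank is at most $(2+o(1))\,(d!\,n)^{1/(d-1)}$ for
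$n\to\infty$.
\end{thm}

From \cite{BCDR,BDNS} we keep two ideas: Smith normal form over $K[[\eps]]$,
and the fact that $I_r$ vanishes on no large subspace. The generalised
Hilbert--Mumford criterion, the parabolic subgroups and the countable union
over weights used there are replaced by one substitution. The results of
\cite{BDNS} that compare the subranks of individual forms are independent
of the two asymptotic theorems, and we do not treat them.

\section{Properties of the unit tensor}

The following facts are essentially \cite[Proposition 2.1]{BDNS}; we prove
them to keep this note self-contained. Theorem~\ref{thm:main} uses only the
first.

\begin{prop}\label{prop:unit}
Under \eqref{charass} the following hold.
\begin{enumerate}
\item If $f\circ A=I_r$, then $A$ is injective.
\item If $I_r$ vanishes on a subspace $W\subseteq K^r$, then
$\dim W\leq r/2$.
\item The stabiliser of $I_r$ in $\GL_r$ is finite.
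\end{enumerate}
\end{prop}

\begin{proof}
We have $I_r=J^q$ with $J:=x_1^e+\dots+x_r^e$, and taking $q$-th powers is
injective. For $v,w\in K^r$, the coefficient of $\lambda$ in
$J(w+\lambda v)$ is $e\sum_i w_i^{e-1}v_i$.

(1) If $Av=0$, then $J(w+\lambda v)=J(w)$ for all $w$ and $\lambda$. So
$\sum_i w_i^{e-1}v_i=0$ for all $w$, and $v=0$.

(2) Here $\sum_i w_i^{e-1}v_i=0$ for all $v,w\in W$. So the map
$w\mapsto(w_i^{e-1})_i$, which has finite fibres, sends $W$ into $W^\perp$.
Hence $\dim W\leq r-\dim W$.

(3) A matrix $(b_{ij})$ in the Lie algebra of the stabiliser of $J$
satisfies $\sum_{i,j}b_{ij}x_i^{e-1}x_j=0$. These $r^2$ monomials are
distinct because $e\geq3$, so the Lie algebra is zero.
\end{proof}

\section{Generic symmetric subrank}\label{sec:subrank}

We use two textbook facts about a morphism $\phi$ from an irreducible
variety $Z$. Its image is constructible (Chevalley). Its nonempty fibres
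have dimension at least $\dim Z-\dim\overline{\phi(Z)}$, with equality over
a dense open subset of $\overline{\phi(Z)}$ (the fibre dimension theorem).

Fix $1\leq r\leq n$. Let $M$ be the variety of injective linear maps
$K^r\to K^n$, and let $E\in M$ be the inclusion of the first $r$
coordinates. Put
\begin{gather*}
X:=\{(f,A)\in F_n\times M\mid f\circ A=I_r\},\qquad
L:=\{f\in F_n\mid f\circ E=I_r\},\\
\delta:=nr-N(r).
\end{gather*}
The set $L$ is an affine space of dimension $N(n)-N(r)$. By
Proposition~\ref{prop:unit}(1), the image of the projection
$\pi\colon X\to F_n$ is $\cC_{\geq r}:=\{f\in F_n\mid Q_s(f)\geq r\}$.

\subsection{An upper bound on \texorpdfstring{$Q_s(n)$}{Qs(n)}}

\begin{lem}\label{lem:upper}
The variety $X$ is irreducible of dimension $N(n)+\delta$. In particular,
$\cC_{\geq r}$ is constructible, and it can be dense only if $\nu(r)\leq n$.
\end{lem}

\begin{proof}
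The map $\GL_n\times L\to X$, $(g,f)\mapsto(f\circ g^{-1},gE)$ is onto, so
$X$ is irreducible. All fibres of $X\to M$ are isomorphic to $L$, so
$\dim X=nr+\dim L=N(n)+\delta$. If $\pi$ is dominant, then $\delta\geq0$,
that is, $\nu(r)\leq n$.
\end{proof}

The constructible sets $\cC_{\geq r}$ decrease with $r$ and are empty for
$r>n$. So $Q_s$ is constant on a dense open subset of $F_n$, and $Q_s(n)$ is
the largest $r$ for which $\cC_{\geq r}$ is dense.

\subsection{A lower bound on \texorpdfstring{$Q_s(n)$}{Qs(n)}}
We estimate in two ways the dimension of
\[
Y:=\pi^{-1}(L)=\{(f,A)\in F_n\times M\mid f\circ E=f\circ A=I_r\}.
\]

\begin{lem}\label{lem:criterion}
If $\dim Y\leq\dim L+\delta$, then $\cC_{\geq r}$ is dense.
\end{lem}

\begin{proof}
Let $c$ be the codimension of $\overline{\pi(X)}$ in $F_n$. By
Lemma~\ref{lem:upper}, every nonempty fibre of $\pi$ has dimension at least
$\delta+c$. The fibre over any $f\in L$ is nonempty, since it contains
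$(f,E)$. Hence $\dim Y\geq\dim L+\delta+c$, and $c=0$.
\end{proof}

For $0\leq t\leq r$, let $M_t$ consist of the $A\in M$ with
$\dim(\im A\cap\im E)=t$, and let $Y_t$ be the part of $Y$ lying over $M_t$.

\begin{lem}\label{lem:count}
If $Y_t$ is nonempty, then $t\geq 2r-n$ and
\[
\dim Y_t\leq \dim L+\delta+N(t)-t(n-2r+t).
\]
\end{lem}

\begin{proof}
A matrix $A\in M$ lies in $M_t$ exactly when its last $n-r$ rows form a
matrix of rank $r-t$. This requires $r-t\leq n-r$. Since the $a\times b$
matrices of rank $\rho$ have codimension $(a-\rho)(b-\rho)$, we get
\[
\dim M_t=nr-t(n-2r+t).
\]
Now fix $A\in M_t$. Choose a basis of $K^n$ that contains bases of $\im E$
and of $\im A$; these two share $t$ vectors. In the corresponding
coordinates, each of the conditions $f\circ E=I_r$ and $f\circ A=I_r$
prescribes the coefficients of the $N(r)$ monomials in some $r$ of the
variables. Exactly $N(t)$ monomials are counted twice. So the fibre of $Y_t$
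over $A$ is empty or has dimension
\[
N(n)-2N(r)+N(t)=\dim L-N(r)+N(t).
\]
Adding the two dimensions gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $n\geq\nu(r)+2r$. For $0\leq t\leq r$ we then have
\[
N(t)=t\,\nu(t)\leq t\,\nu(r)\leq t(n-2r+t),
\]
so $\cC_{\geq r}$ is dense by Lemmas~\ref{lem:count}
and~\ref{lem:criterion}. Together with Lemma~\ref{lem:upper}, this shows
that $r=Q_s(n)$ satisfies
\[
\nu(r)\leq n<\nu(r+1)+2(r+1).
\]
Thus $r\to\infty$ as $n\to\infty$. Because $d\geq3$, both outer terms are
asymptotic to $r^{d-1}/d!$, and hence so is $n$.
\end{proof}

\subsection{The exact value of \texorpdfstring{$Q_s(n)$}{Qs(n)}}
\label{sec:exact}
Lemma~\ref{lem:count} ignores that the two prescriptions must agree on
$\im A\cap\im E$. We now take this into account.

\begin{lem}\label{lem:refined}
If $t\geq1$ and $Y_t$ is nonempty, then
\[
\dim Y_t\leq\dim L+\delta+t\,h(t),\qquad\text{where}\quad
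h(t):=\nu(t)-2t+2r-n.
\]
\end{lem}

\begin{proof}
For an injective linear map $\alpha\colon K^t\to K^r$, put
\[
B_\alpha:=\{\beta\in\Hom(K^t,K^r)\mid
\beta\text{ is injective and }I_r\circ\beta=I_r\circ\alpha\}.
\]
Cover $B_\alpha$ by the open sets on which $t$ given rows of $\beta$ form an
invertible matrix $\beta'$. The other $r-t$ rows determine $I_t\circ\beta'$,
so by Proposition~\ref{prop:unit}(3) they leave finitely many choices for
$\beta'$. Hence $B_\alpha$ has codimension at least $t^2$ in
$\Hom(K^t,K^r)$.

For $(f,A)\in Y_t$, let $A_1$ consist of the first $r$ rows of $A$ and $A_2$
of the others. Choose $\alpha$ with image $\ker A_2$. Then
$A\alpha=EA_1\alpha$, and composing with $f$ gives $A_1\alpha\in B_\alpha$.
The linear map $A_1\mapsto A_1\alpha$ is onto $\Hom(K^t,K^r)$. So for each
$A_2$, the matrix $A_1$ is confined to a set of codimension at least $t^2$,
and we may subtract $t^2$ from the bound of Lemma~\ref{lem:count}.
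\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $r\geq1$ satisfy $\nu(r)\leq n$. Since $\nu(r)$ is nondecreasing in $d$,
we have $n\geq(r+1)(r+2)/6\geq r$. By Lemmas~\ref{lem:upper}
and~\ref{lem:criterion}, it suffices to prove $\dim Y_t\leq\dim L+\delta$
for all $t$. Put $m:=2r-n$. By Lemma~\ref{lem:count}, only the range
$\max(1,m)\leq t\leq r$ needs attention. The function $h$ is convex there
and $h(r)=\nu(r)-n\leq0$. So by Lemma~\ref{lem:refined} we are done if
$h\leq0$ at the left endpoint.

If $m\leq1$, then $h(1)=m-1\leq0$. This covers all $d\geq4$, for which
\[
m\leq 2r-(r+1)(r+2)(r+3)/24\leq 3/2.
\]
Now let $d=3$, so that
\[
m\leq 2r-\nu(r)=3-(r-4)(r-5)/6\leq3.
\]
If $m=2$, then $h(2)=0$. If $m=3$, then $(r,n)$ is $(4,5)$ or $(5,7)$, and
$h(t)=(t-4)(t-5)/6$. Only $t=3$ remains, and there the bound of
Lemma~\ref{lem:refined} is too large by $3h(3)=1$.

In these two cases the characteristic is neither $2$ nor $3$. The map
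$\Hom(K^3,K^r)\to F_3$, $\beta\mapsto I_r\circ\beta$ is then dominant: at a
point whose first four rows are the linear forms $x_1,x_2,x_3,x_1+x_2$, the
image of its differential contains all $x_i^2x_j$ and $(x_1+x_2)^2x_3$,
and these span $F_3$. So for general $\alpha$ the codimension of $B_\alpha$
is $\dim F_3=10$. This codimension depends only on $\im\alpha$. The matrices
$A_2$ of rank $r-3$ form an irreducible variety, which $A_2\mapsto\ker A_2$
maps onto the Grassmannian of $3$-dimensional subspaces of $K^r$. In the
proof of Lemma~\ref{lem:refined}, therefore, either $A_1$ is confined to
codimension $10=t^2+1$, or $A_2$ lies in a fixed proper closed subset of
that variety. Either way the bound drops by one.
\end{proof}

\section{Generic symmetric border subrank}\label{sec:border}

Put $R:=K[[\eps]]$. We use the standard description of closures by curves
(see, e.g., \cite[\S20.6]{BCS}): if $y$ lies in the closure of the image of
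a polynomial map $\phi\colon K^a\to K^b$, then there is a point
$z\in K((\eps))^a$ with $\phi(z)\in y+\eps R^b$.

\begin{lem}\label{lem:border}
If $\underline{Q}_s(f)\geq2k$, then the restriction of $f$ to some
$k$-dimensional subspace of $K^n$ is a sum of $2k$ $d$-th powers of linear
forms, some of which may be zero.
\end{lem}

\begin{proof}
Choose an $n\times 2k$ matrix $A$ over $K((\eps))$ such that $f\circ A$ has
coefficients in $R$ and reduces to $I_{2k}$ modulo $\eps$. By Smith normal
form there is a $G\in\GL_{2k}(R)$ such that the nonzero columns of $AG$ are
distinct members of a basis of $R^n$, each multiplied by an integer power of
$\eps$. After reordering the columns of $G$, the first $j$ columns of $AG$
are
\[
\eps^{-a_1}v_1,\ \dots,\ \eps^{-a_j}v_j
\qquad(a_i\geq0,\ v_i\in R^n),
\]
with $v_1(0),\dots,v_j(0)$ linearly independent, and the other columns lie
in $\eps R^n$. The form $g:=f\circ AG$ has coefficients in $R$ and reduces
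to $g_0:=I_{2k}\circ G(0)$, where $G(0)$ is invertible.

The last $2k-j$ columns vanish modulo $\eps$, so $g_0$ vanishes on the
subspace $x_1=\dots=x_j=0$. By Proposition~\ref{prop:unit}(2), $j\geq k$.
Now set $\eps=0$ in the identity
\[
f(x_1v_1+\dots+x_kv_k)=g(\eps^{a_1}x_1,\dots,\eps^{a_k}x_k,0,\dots,0).
\]
The left side becomes the restriction of $f$ to the span of
$v_1(0),\dots,v_k(0)$. The right side becomes $g_0$ with some variables set
to zero, which is a sum of $2k$ $d$-th powers of linear forms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:border}]
Consider the tuples $(U,\ell_1,\dots,\ell_{2k},f)$ in which
$U\subseteq K^n$ is a $k$-dimensional subspace, $\ell_i\in U^*$, and
$f\in F_n$ satisfies $f|_U=\sum_i\ell_i^d$. If there are any, they form a
variety of dimension
\[
k(n-k)+2k^2+N(n)-N(k)=N(n)-k\bigl(\nu(k)-n-k\bigr)<N(n).
\]
So the forms $f$ that occur lie in a proper closed subset of $F_n$, and
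outside it $\underline{Q}_s<2k$ by Lemma~\ref{lem:border}. Finally,
$\nu(k)-k$ is asymptotic to $k^{d-1}/d!$, so the least $k$ with
$\nu(k)>n+k$ is asymptotic to $(d!\,n)^{1/(d-1)}$.
\end{proof}

\end{document}
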